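\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\da}{{\dot\alpha}}
\newcommand{\db}{{\dot\beta}}
\newcommand{\dg}{{\dot\gamma}}
\newcommand{\dd}{{\dot\delta}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}

\begin{document}

\begin{titlepage}
\begin{center}
{\LARGE\bf On BRST Lagrangians and cubic vertices\\[.5em]
for massless higher spin fields\\[.5em] of arbitrary Lorentz type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1.2cm}

\begin{abstract}
\noindent
We construct a BRST Lagrangian for the four-dimensional massless gauge field with $m$ undotted and $n$ dotted indices, for all $m,n\ge1$. It describes the helicities $\pm s$, where $s=(m+n)/2$ is integer or half-integer, and is chiral for $m\ne n$. For every $(m,n)$ we find necessary and sufficient conditions on the background metric for the BRST charge to be nilpotent. Constant curvature is required only when $m,n\ge3$. In particular, fields with $n=2$ and arbitrarily high spin propagate on every self-dual Einstein space. We then classify all local Lorentz covariant off-shell cubic vertices of these fields in flat space. The answer is a simple rule that compares the total helicity with the numbers of indices. It shows that every three-point amplitude with non-zero total helicity and no spin-$\frac12$ particle comes from such a vertex for suitable Lorentz types, including the amplitudes that Fronsdal fields miss. It also shows that no choice of types gives the universal gravitational coupling for $s>2$.
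\end{abstract}

\vspace{0.8cm}
\noindent PACS: 11.10.Ef, 11.15.-q, 11.30.Cp, 04.62.+v

\smallskip
\noindent Keywords: higher spins, BRST construction, self-dual backgrounds, cubic vertices
\end{titlepage}

\section{Introduction}

The Lagrangian theory of massless fields of arbitrary spin goes back to Fronsdal \cite{Fronsdal}. Its central problems are the coupling of these fields to a background geometry and to each other (see the reviews \cite{reviews}). The BRST approach turns both problems into equations for a nilpotent operator in a Fock space. In four dimensions this space can be generated by Weyl spinor oscillators, and then no trace constraints are needed \cite{BK}.

In this way Buchbinder, Fedoruk, Isaev and Krykhtin \cite{BFIK} obtained the Lagrangian of the integer spin field $\varphi_{\alpha(s)\da(s)}$ in Minkowski space and in $AdS_4$. The method has since been applied to partially massless bosons \cite{BFK} and to massless and massive fermions in flat space \cite{BFIK2}.\footnote{For a BRST-BV treatment of fields in the Poincar\'e patch of AdS space see \cite{MetsaevAdS}.} Cubic vertices with $s_1+s_2+s_3$ derivatives were constructed in the same variables in \cite{BKS}.

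The field $\varphi_{\alpha(s)\da(s)}$ shares two limitations with the Fronsdal field. For $s>2$ its gauge invariance is destroyed by the Weyl tensor \cite{AD}. Moreover, its local covariant cubic vertices, classified by Conde, Joung and Mkrtchyan \cite{CJM}, give only some of the light-cone vertices \cite{BBL} and three-point amplitudes \cite{BC} (see \cite{Serrani} for a recent account).

On the mass shell, helicity $\pm s$ can be carried by a potential $\varphi_{\alpha(m)\da(n)}$ with any $m+n=2s$ \cite{Penrose,BHKP}. We call $(m,n)$ the type of the field. The extreme type $(2s-1,1)$ was used by Krasnov, Skvortsov and Tran \cite{KST}. They gave first- and second-order free actions on self-dual backgrounds, and found gauge and gravitational interactions for the first-order action. The interactions of chiral higher spin gravity are known in covariant form at the level of field equations \cite{SSSV,Guarini}.

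In the present paper we treat all types $m,n\ge1$ together and obtain two results. First, we construct the BRST Lagrangian for every type and determine exactly on which metrics the BRST charge is nilpotent. The Lagrangian of \cite{BFIK} and the second-order Lagrangian of \cite{KST} are the two ends of this family. Second, we compute the BRST cohomology of local cubic vertices in flat space for any three types. It reduces to the classification of \cite{CJM} when $m=n$ for all three fields. To our knowledge, the Lagrangians for the intermediate types, the complete list of backgrounds and the classification of vertices for general types have not appeared before.

Section 2 contains the free theory in flat space. In Section 3 we pass to an arbitrary metric and derive the list of admissible backgrounds \eqref{table}. In Section 4 we eliminate an auxiliary field and compare with the known Lagrangians. The cubic vertices are classified in Section 5, where the final rule is \eqref{adm}, \eqref{link}. Its consequences are given in Section 6, and Section 7 is a summary.

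\section{Massless field of type $(m,n)$ in Minkowski space}

We use the conventions $\epsilon_{12}=\epsilon^{12}=1$, $\psi^\alpha=\epsilon^{\alpha\beta}\psi_\beta$, $\psi_\beta=\psi^\alpha\epsilon_{\alpha\beta}$, the same for dotted indices, and $A^\mu A'_\mu=-\frac12A^{\alpha\da}A'_{\alpha\da}$. We write $\langle\psi\chi\rangle=\psi^\alpha\chi_\alpha$ and $[\bar\psi\bar\chi]=\bar\psi^\da\bar\chi_\da$. All fields are complex, and a bar only marks a dotted counterpart. Lorentz invariance means invariance under $SL(2,\mathbb C)\times SL(2,\mathbb C)$.

The first step is the choice of the Fock space. It is generated by oscillators with
\be
[a_\alpha,c^\beta]=\delta_\alpha^\beta,\qquad [\bar a_\da,\bar c^\db]=\delta_\da^\db,\qquad a_\alpha|0\rangle=\bar a_\da|0\rangle=0,
\ee
so its vectors are polynomials in $c,\bar c$. We put
\be
N=c^\alpha a_\alpha,\quad \bar N=\bar c^\da\bar a_\da,\quad K=N+\bar N+2,\quad M^{\alpha\beta}=c^{(\alpha}a^{\beta)},\quad \bar M^{\da\db}=\bar c^{(\da}\bar a^{\db)} .
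\ee
These operators obey
\be\label{osc}
a^\alpha c^\beta=M^{\alpha\beta}+\tfrac12\epsilon^{\alpha\beta}(N+2),\quad
c^\alpha a^\beta=M^{\alpha\beta}-\tfrac12\epsilon^{\alpha\beta}N,\quad
M^{\alpha\beta}M_{\alpha\beta}=-\tfrac12N(N+2),
\ee
and the dotted analogues. Fix $m,n\ge1$ and $s=(m+n)/2$. Let $\cH_k$ be the space of vectors with $N=m-k$ and $\bar N=n-k$. Note that $K=2s$ on $\cH_1$, and that $\cH_2=0$ if $m=1$ or $n=1$.

The second step is the algebra of the constraints
\be\label{constr}
L=\partial^2,\qquad l=a^\alpha\bar a^\da\partial_{\alpha\da},\qquad l^+=c^\alpha\bar c^\da\partial_{\alpha\da}.
\ee
The product $\partial_{\alpha\da}\partial_{\beta\db}$ is the sum of $-\frac12\epsilon_{\alpha\beta}\epsilon_{\da\db}\partial^2$ and a term symmetric in both pairs of indices. By \eqref{osc} the latter contributes equally to $ll^+$ and $l^+l$. Hence, whether or not $N=\bar N$,
\be\label{flatalg}
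[l^+,l]=\tfrac12\big[(N+2)(\bar N+2)-N\bar N\big]\partial^2=KL .
\ee

The third step is the BRST charge. We take the ghosts and the flat space charge of \cite{BK,BFIK},
\be
\{\eta,\cP^+\}=\{\cP,\eta^+\}=\{\eta_0,\cP_0\}=1,\qquad \eta|0\rangle=\cP|0\rangle=\cP_0|0\rangle=0,
\ee
\be\label{Q}
Q=\eta_0L+\eta^+l+\eta\,l^++K\eta^+\eta\,\cP_0 .
\ee
The $\eta$'s have ghost number $1$ and the $\cP$'s have ghost number $-1$. We let $Q$ act in the invariant sector
\be\label{sector}
N+\eta^+\cP+\cP^+\eta=m,\qquad \bar N+\eta^+\cP+\cP^+\eta=n .
\ee
For any $L$ commuting with $N$ and $\bar N$ one has
\be
Q^2=\eta_0\eta^+[L,l]+\eta_0\eta\,[L,l^+]+\eta^+\eta\,\big(KL-[l^+,l]\big).
\ee
Therefore $Q^2=0$ in the sector \eqref{sector} if and only if
\be\label{nil}
[l^+,l]=2sL\ \text{ on }\cH_1,\qquad [L,l^+]=0\ \text{ on }\cH_1,\cH_2,\qquad [L,l]=0\ \text{ on }\cH_0,\cH_1 .
\ee
In flat space these conditions hold by \eqref{flatalg}. They are weaker than closure of the algebra on the whole Fock space, which will matter in curved space.

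The fourth step is the Lagrangian. The general vectors of ghost numbers $0$ and $-1$ are
\be
|\Phi\rangle=|\varphi\rangle+\eta_0\cP^+|\varphi_1\rangle+\eta^+\cP^+|\varphi_2\rangle,\qquad |\Lambda\rangle=\cP^+|\xi\rangle,
\ee
with $\varphi\in\cH_0$, $\varphi_1,\xi\in\cH_1$ and $\varphi_2\in\cH_2$. The equation $Q|\Phi\rangle=0$ and the transformation $\delta|\Phi\rangle=Q|\Lambda\rangle$ read
\be\label{eom}
L\varphi=l^+\varphi_1,\qquad l\varphi-l^+\varphi_2+2s\,\varphi_1=0,\qquad L\varphi_2=l\varphi_1,
\ee
\be\label{gauge}
\delta\varphi=l^+\xi,\qquad\delta\varphi_1=L\xi,\qquad\delta\varphi_2=l\xi .
\ee
Hermitian conjugation exchanges the types $(m,n)$ and $(n,m)$. We use instead the Lorentz invariant bilinear form
\be
\langle f|g\rangle=f(a^\alpha,-\bar a^\da)\,g(c,\bar c)\big|_{c=\bar c=0},
\ee
which is non-degenerate on each $\cH_k$. It is symmetric if the component fields commute for integer $s$ and anticommute for half-integer $s$. Up to total derivatives, $L$ is symmetric and $l^+$ is the transpose of $l$. Hence \eqref{eom} are the Euler--Lagrange equations of
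\be\label{Lagr}
\mathcal L_{m,n}=\langle\varphi|L\varphi-l^+\varphi_1\rangle-\langle\varphi_1|l\varphi-l^+\varphi_2+2s\,\varphi_1\rangle-\langle\varphi_2|L\varphi_2-l\varphi_1\rangle .
\ee
This is the component form of $\int d\eta_0\langle\Phi|Q|\Phi\rangle$, and the action is gauge invariant by \eqref{nil}.

Let us find the spectrum. For a plane wave we replace $\partial_{\alpha\da}$ by $p_{\alpha\da}\neq0$. If $p^2\ne0$, we gauge away $\varphi_1$, and \eqref{eom} gives $\varphi=\varphi_2=0$. If $p_{\alpha\da}=\lambda_\alpha\bar\lambda_\da$, we choose spinors with $\langle\chi\lambda\rangle=[\bar\chi\bar\lambda]=1$ and write
\be\label{uv}
c=v\lambda+u\chi,\qquad\bar c=\bar v\bar\lambda+\bar u\bar\chi,\qquad\text{so that}\qquad l^+=u\bar u,\qquad l=\partial_v\partial_{\bar v}.
\ee
Since $l^+$ is injective, $\varphi_1=0$. Since $l$ is surjective, $\varphi_2$ can be gauged away. Then $l\varphi=0$ excludes the monomials divisible by $v\bar v$, and the residual transformations remove those divisible by $u\bar u$. Exactly two monomials of degree $(m,n)$ are divisible by neither:
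\be\label{w}
w^+=u^m\bar v^{\,n},\qquad w^-=v^m\bar u^{\,n}.
\ee
Modulo $u\bar u$ they do not depend on $\chi,\bar\chi$. Under $\lambda\to z\lambda$, $\bar\lambda\to z^{-1}\bar\lambda$ they are multiplied by $z^{\pm2s}$. Thus \emph{for every $m,n\ge1$ the Lagrangian \eqref{Lagr} describes precisely the two helicities $h=\pm s$.}

\section{Massless field of type $(m,n)$ in curved space}

Consider an arbitrary four-dimensional metric, either complex or real of any signature, and replace $\partial_{\alpha\da}$ in $l$ and $l^+$ by the Levi-Civita derivative $D_{\alpha\da}$. On Fock space vectors the curvature $\cR_{\mu\nu}=[D_\mu,D_\nu]$ has the form
\be\label{curv}
\begin{gathered}
{[D_{\alpha\da},D_{\beta\db}]}=\epsilon_{\da\db}F_{\alpha\beta}+\epsilon_{\alpha\beta}\bar F_{\da\db},\\
F_{\alpha\beta}=W_{\alpha\beta\gamma\delta}M^{\gamma\delta}+B_{\alpha\beta\dg\dd}\bar M^{\dg\dd}+2\kappa M_{\alpha\beta},\\
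\bar F_{\da\db}=\bar W_{\da\db\dg\dd}\bar M^{\dg\dd}+B_{\gamma\delta\da\db}M^{\gamma\delta}+2\kappa\bar M_{\da\db}.
\end{gathered}
\ee
Here $W,\bar W$ are the two halves of the Weyl tensor, $B$ is the trace-free Ricci spinor, and $\kappa=R/12$ need not be constant. Applying \eqref{curv} in $[\nabla_\mu,\nabla_\nu]A^\mu=R_{\nu\mu}A^\mu$ gives
\be\label{Ric}
(\mathrm{Ric}\,A)_{\beta\db}=3\kappa A_{\beta\db}-B_{\alpha\beta\da\db}A^{\alpha\da}.
\ee
We introduce the operators
\be
\cW=W_{\alpha\beta\gamma\delta}c^\alpha c^\beta a^\gamma a^\delta,\qquad
\bar\cW=\bar W_{\da\db\dg\dd}\bar c^\da\bar c^\db\bar a^\dg\bar a^\dd,\qquad
\cB=B_{\alpha\beta\da\db}M^{\alpha\beta}\bar M^{\da\db},
\ee
\be
\begin{aligned}
F&:=M^{\alpha\beta}F_{\alpha\beta}=\cW+\cB-\kappa N(N+2),\\
\bar F&:=\bar M^{\da\db}\bar F_{\da\db}=\bar\cW+\cB-\kappa\bar N(\bar N+2).
\end{aligned}
\ee
We keep the form \eqref{Q} of the BRST charge and take\footnote{The operator $D^2+q$ is the Lichnerowicz operator on spin-tensors \cite{CD}. That its commutator with $l^+$ is algebraic is a known property \cite{SW}, which we verify below in our conventions.}
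\be\label{L}
L=D^2+q+2\kappa(s^2-1),\qquad q=\tfrac12(F+\bar F).
\ee
The Lorentz generators $M,\bar M$ are antisymmetric with respect to the bilinear form, so $L$ is symmetric. The last condition in \eqref{nil} is therefore the transpose of the second one, and only two commutators have to be computed.

We start with $[l^+,l]$. The second covariant derivative decomposes as
\be\label{DD}
D_{\alpha\da}D_{\beta\db}=T_{\alpha\beta\da\db}-\tfrac12\epsilon_{\alpha\beta}\epsilon_{\da\db}D^2+\tfrac12\epsilon_{\da\db}F_{\alpha\beta}+\tfrac12\epsilon_{\alpha\beta}\bar F_{\da\db},
\ee
where $T_{\alpha\beta\da\db}$ is symmetric in both pairs. With $T=M^{\alpha\beta}\bar M^{\da\db}T_{\alpha\beta\da\db}$, relations \eqref{osc} give
\begin{align}
ll^+&=T-\tfrac12(N+2)(\bar N+2)D^2+\tfrac12(\bar N+2)F+\tfrac12(N+2)\bar F,\\
l^+l&=T-\tfrac12N\bar ND^2-\tfrac12\bar NF-\tfrac12N\bar F.\label{lpl}
\end{align}
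Thus $[l^+,l]=KD^2-(\bar N+1)F-(N+1)\bar F$. On $\cH_1$ this becomes
\be\label{E}
[l^+,l]=2s\,(L+E),\qquad E=-2\cB-\frac{s+n}{2s}\,\cW-\frac{s+m}{2s}\,\bar\cW .
\ee

Next we compute $[L,l^+]$. Commuting covariant derivatives twice, we have
\be
D^2D_\nu-D_\nu D^2=2\cR_{\mu\nu}D^\mu+R_{\nu\mu}D^\mu+J_\nu,\qquad J_\nu=\nabla^\mu\cR_{\mu\nu}.
\ee
We contract this with $c^\beta\bar c^\db$ and use \eqref{curv}, \eqref{Ric} and $c^\beta M_{\alpha\beta}=\frac12c_\alpha N$. The result is
\be\label{D2l}
[D^2,l^+]=-X-\bar X-Y+\kappa\,l^+(N+\bar N+3)+c^\alpha\bar c^\da J_{\alpha\da},
\ee
where $\bar X$ is the dotted counterpart of $X$ and
\be
\begin{aligned}
X&=W_{\alpha\beta\gamma\delta}\,c^\beta c^\gamma a^\delta\,\bar c^\db D^\alpha{}_\db,\\
Y&=B_{\alpha\beta\da\db}\,c^\beta\bar c^\db\big(\bar c^\dg\bar a^\da D^\alpha{}_\dg+c^\gamma a^\alpha D_\gamma{}^\da+D^{\alpha\da}\big).
\end{aligned}
\ee
On the other hand, the oscillator algebra gives
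\be\label{qcomm}
\begin{gathered}
{[\cW,c^\alpha\bar c^\da]}D_{\alpha\da}=2X,\qquad[\cB,c^\alpha\bar c^\da]D_{\alpha\da}=Y,\\
[N(N+2),l^+]=l^+(2N+3).
\end{gathered}
\ee
Hence $[q,l^+]$ cancels all terms of \eqref{D2l} in which a derivative acts on the field, and
\be\label{Z}
[L,l^+]=c^\alpha\bar c^\da\big(J_{\alpha\da}-\nabla_{\alpha\da}q-2(s^2-1)\nabla_{\alpha\da}\kappa\big).
\ee
Here $\nabla$ acts only on the curvature.

We now derive necessary conditions for nilpotency. To show that they do not depend on the choice \eqref{L}, we allow $L$ to be replaced on each $\cH_k$ by $L+U_k$, where $U_k(x)$ is an arbitrary matrix. The first condition in \eqref{nil} gives $U_1=E$. Since \eqref{Z} is algebraic, the one-derivative part of the second condition gives, at each point,
\be
U_0(bf)=b\,U_1f\qquad\text{for all } f\in\cH_1,\quad b=b_{\alpha\da}c^\alpha\bar c^\da .
\ee
Let $P\in\cH_0$ be a product of $m$ pairwise independent linear forms in $c$ and $n$ pairwise independent linear forms in $\bar c$. By this relation $U_0P$ is divisible by every factor of $P$, so $P$ is an eigenvector of $U_0$. Such products form a connected family, so they have a common eigenvalue. They also span $\cH_0$. Hence $U_0$ and $U_1$ are the same multiple of the identity. The trace of $E$ vanishes, because it is a Lorentz invariant linear function of $B,W,\bar W$. We conclude that
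\be
U_0=U_1=0,\qquad E=0\ \text{ on }\cH_1 .
\ee

The three terms of $E$ lie in inequivalent irreducible Lorentz representations, so each must vanish separately. By Schur's lemma each of the maps $W\mapsto\cW$, $\bar W\mapsto\bar\cW$, $B\mapsto\cB$ into operators on $\cH_1$ is zero or injective. They are non-zero exactly when $m\ge3$, when $n\geq3$, and when $m,n\ge2$, respectively. Thus $E=0$ is equivalent to
\be\label{nec}
W=0\ \text{ if } m\ge3,\qquad\bar W=0\ \text{ if } n\ge3,\qquad B=0\ \text{ if } m,n\ge2 .
\ee

It remains to examine $[L,l^+]$ under the conditions \eqref{nec}. For $m,n\ge2$ the metric is Einstein, so the Bianchi identities give $J_\nu=0$ and $\kappa=\mathrm{const}$. Then \eqref{Z} reduces to $-\frac12c^\alpha\bar c^\da\nabla_{\alpha\da}(\cW+\bar\cW)$. The first term vanishes on $\cH_1$ and $\cH_2$, because either $W=0$ or $N\le1$ on these spaces. The same holds for the second term. So \eqref{nec} is sufficient in this case.

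Now let $n=1$; the case $m=1$ is its mirror image. Here $\cH_2=0$. We introduce\footnote{In flat space these operators and the relation \eqref{rho} are used in \cite{BFIK2}.} $\rho=c^\alpha\bar a^\da D_{\alpha\da}$ and $\bar\rho=a^\alpha\bar c^\da D_{\alpha\da}$. From \eqref{osc}, \eqref{DD} and \eqref{lpl},
\be\label{rho}
\bar\rho\rho-l^+l=(N+1)(\bar ND^2+\bar F).
\ee
On $\cH_0$ the definition \eqref{L} reads $L=D^2+\bar F+\frac12\cW$. On $\cH_1$ we have $l=0$ and $E=0$. Therefore
\be\label{Ln1}
2sL=\bar\rho\rho-l^+l+s\cW\ \text{ on }\cH_0,\qquad 2sL=-ll^+\ \text{ on }\cH_1 .
\ee
For $\xi\in\cH_1$, which does not depend on $\bar c$, relations \eqref{Ln1} and \eqref{DD} give
\be
2s[L,l^+]\xi=\bar\rho\,\rho\,l^+\xi+s\cW l^+\xi,\qquad
\rho\,l^+\xi=c^\alpha c^\beta F_{\alpha\beta}\,\xi=W_{\alpha\beta\gamma\delta}c^\alpha c^\beta c^\gamma a^\delta\xi .
\ee
Both terms vanish identically for $m=1$, and they vanish by \eqref{nec} for $m\ge3$. For $m=2$ we have $s\cW l^+\xi=3X\xi$ by \eqref{qcomm}, while
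\be
\bar\rho\,\rho\,l^+\xi=-3X\xi-3\big(\nabla^\alpha{}_\db W_{\alpha\beta\gamma\delta}\big)\bar c^\db c^\beta c^\gamma a^\delta\xi .
\ee
In this case $[L,l^+]$ vanishes exactly when $W$ is divergence free.

We have obtained the following result. \emph{Let $m\ge n\ge1$. The charge \eqref{Q} with the operator \eqref{L} is nilpotent in the sector \eqref{sector}, and the action with Lagrangian \eqref{Lagr} is invariant under \eqref{gauge}, if and only if the metric satisfies the condition in the table}
\be\label{table}
\begin{array}{l|l}
\text{type}&\text{condition}\\ \hline
(1,1)&\text{none}\\
(2,1)&\nabla^{\alpha\da}W_{\alpha\beta\gamma\delta}=0\\
(m,1),\ m\ge3&W=0\\
(2,2)&B=0\quad\text{(Einstein)}\\
(m,2),\ m\ge3&B=W=0\quad\text{(self-dual Einstein)}\\
(m,n),\ n\ge3&B=W=\bar W=0\quad\text{(constant curvature)}
\end{array}
\ee
\emph{No addition of non-derivative terms to $L$ enlarges these classes.} For $m<n$ one exchanges $W$ and $\bar W$.

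On each of these backgrounds the equations \eqref{eom} reduce to the mass-shell conditions
\be\label{shell}
L\varphi=0,\qquad l\varphi=0
\ee
to all orders of the Taylor expansion about any point. Indeed, to remove $\varphi_1$ and $\varphi_2$ one has to solve $L\xi=\varphi_1$, $l\xi=\varphi_2$. In flat space the transposes of $L$ and $l$ are multiplications by the coprime polynomials $p^2$ and $c^\alpha p_{\alpha\da}\bar c^\da$. Hence the only solvability condition for polynomial data is $L\varphi_2=l\varphi_1$, which is the last equation in \eqref{eom}. In curved space this equation is gauge invariant, and $L,l$ agree with the flat operators at leading order in normal coordinates. The flat statement can therefore be applied successively at each order.

\section{Fronsdal form of the Lagrangian}

The second equation in \eqref{eom} determines $\varphi_1$ algebraically. Substituting it into \eqref{Lagr}, we get, up to a total derivative,
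\be\label{Fr}
\mathcal L_{m,n}=\langle\varphi|L\varphi\rangle-\langle\varphi_2|L\varphi_2\rangle+\frac1{2s}\langle l\varphi-l^+\varphi_2\,|\,l\varphi-l^+\varphi_2\rangle .
\ee
On the backgrounds \eqref{table} the operator \eqref{L} acts as
\be
\begin{aligned}
L\varphi&=\big[D^2+\kappa(mn-m-n-2)+\tfrac12\cW+\tfrac12\bar\cW+\cB\big]\varphi,\\
L\varphi_2&=\big[D^2+\kappa(mn+m+n-2)\big]\varphi_2 .
\end{aligned}
\ee
For $m=n=s$ in $AdS_4$ the mass terms are $\kappa(s^2\mp2s-2)$, and \eqref{Lagr} is the Lagrangian of \cite{BFIK}. As shown there, \eqref{Fr} is then the Fronsdal Lagrangian, with $\varphi_2$ in the role of the trace. For $n=1$ and $W=0$, relation \eqref{Ln1} turns \eqref{Fr} into a multiple of $\langle\rho\varphi|\rho\varphi\rangle$, which is the second-order Lagrangian of \cite{KST}.

For $n=2$ and $s>2$ the fields are $\varphi_{\alpha(2s-2)\da(2)}$ and $\varphi_{2\,\alpha(2s-4)}$. They generalize the traceless part and the trace of the graviton, and $\varphi$ has the same coupling $\frac12\bar\cW$ to the Weyl tensor. This theory is gauge invariant for every spin on any self-dual Einstein space, for example on a suitably oriented hyper-K\"ahler manifold.

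\section{Cubic vertices in Minkowski space}

Take three fields of types $(m_i,n_i)$ and spins $s_i$, each with its own oscillators and ghosts. We also allow scalars, which have type $(0,0)$ and $Q=\eta_0\partial^2$. For a scalar leg the variables $c,\bar c,\eta^+,\cP^+$ are omitted. Let $r$ be the number of gauge fields among the three. We assume $r\ge1$, since three scalars have only the vertex $\varphi^3$. The fields are treated as distinct; for identical fields one takes the part with the appropriate permutation symmetry.

Following the standard BRST scheme \cite{BFPT,Metsaev,BKS}, the cubic action is the pairing of $\Phi_1\Phi_2\Phi_3$ with a vector
\be
|V\rangle=V(p_i,c_i,\bar c_i,\eta_i^+,\cP_i^+,\cP_{0i})\,\eta_{01}\eta_{02}\eta_{03}|0\rangle,\qquad p_1+p_2+p_3=0 .
\ee
Here $V$ is a Lorentz invariant polynomial of ghost number zero that obeys \eqref{sector} on each leg. Polynomiality in the momenta expresses locality, and parity is not imposed. Gauge invariance at first order in the coupling is the equation
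\be\label{QV}
(Q_1+Q_2+Q_3)|V\rangle=0 .
\ee
BRST exact solutions correspond to field redefinitions. By a \emph{vertex} we mean a solution of \eqref{QV} modulo exact ones.

We need three facts of commutative algebra (see \cite{Eisenbud}, Chapters 11, 17 and 18). Let $I$ be the ideal generated by $k$ homogeneous polynomials whose zero set $\cX$ has codimension $k$. Suppose that their differentials are linearly independent on a dense subset of $\cX$. Then:
\begin{itemize}
\item[(A)] the Koszul complex of these polynomials is exact in positive degrees;
\item[(B)] every polynomial that vanishes on $\cX$ belongs to $I$;
\item[(C)] a rational function on $\cX$ that is regular outside a closed subset of codimension at least two in $\cX$ is the restriction of a polynomial.
\end{itemize}
The last two facts hold because a complete intersection is Cohen--Macaulay. They do not require $\cX$ to be irreducible.

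\medskip
The first step is to check these hypotheses for the ideal $I$ generated by the $3+r$ polynomials
\be\label{ideal}
p_i^2,\qquad l_i^+=c_i^\alpha p_{i\,\alpha\da}\bar c_i^\da
\ee
in the $8+4r$ variables $p_1,p_2,c_i,\bar c_i$. Three null momenta with zero sum lie on one of two branches:
\be\label{branches}
\begin{array}{llll}
\Pi_-:&p_i=\lambda_i\bar\lambda,&\sum_i\lambda_i=0,&\tau:=\langle\lambda_1\lambda_2\rangle=\langle\lambda_2\lambda_3\rangle=\langle\lambda_3\lambda_1\rangle,\\[4pt]
\Pi_+:&p_i=\lambda\bar\lambda_i,&\sum_i\bar\lambda_i=0,&\bar\tau:=[\bar\lambda_1\bar\lambda_2]=[\bar\lambda_2\bar\lambda_3]=[\bar\lambda_3\bar\lambda_1].
\end{array}
\ee
For $p_i\ne0$ the equation $l_i^+=u_i\bar u_i=0$ defines two hyperplanes in the space of $(c_i,\bar c_i)$. For $p_i=0$ it imposes no condition. Hence $\cX$ consists of the following strata:
\be\label{strata}
\begin{array}{l|c|c}
\text{momenta}&\text{dimension of momenta}&\text{dimension in }\cX\\ \hline
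p_1,p_2\text{ independent (generic)}&5&5+3r\\
\text{collinear, all non-zero}&4&4+3r\\
\text{only a gauge leg has }p_i=0&3&4+3r\\
\text{only a scalar leg has }p_i=0&3&3+3r\\
\text{all zero}&0&4r
\end{array}
\ee
Since $4r\le3+3r$, the codimension of $\cX$ is $3+r$, and the last two strata have codimension at least two in $\cX$. Every component of a set defined by $3+r$ equations has dimension at least $5+3r$, so the generic stratum is dense. On it the differentials of $p_1^2$, $p_2^2$, $p_1\cdot p_2$ are independent. The differential of $l_i^+$ along $(c_i,\bar c_i)$ is non-zero unless $u_i=\bar u_i=0$. Thus (A), (B) and (C) apply.

\medskip
The second step removes the ghosts by the usual Koszul argument (cf.\ \cite{BBH}). On the polynomial $V$ the ghosts $\eta_{0i}$ and $\eta_i$ act as $\partial/\partial\cP_{0i}$ and $\partial/\partial\cP_i^+$. Therefore $\sum_iQ_i=d+d'$, where
\be
d=\sum_i\Big(p_i^2\frac{\partial}{\partial\cP_{0i}}+l_i^+\frac{\partial}{\partial\cP_i^+}\Big),\qquad
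d'=\sum_i\eta_i^+\Big(l_i+K_i\frac{\partial}{\partial\cP_i^+}\cP_{0i}\Big).
\ee
The operator $d$ is the Koszul differential of \eqref{ideal} and lowers the degree in the $\cP$'s by one. The operator $d'$ preserves this degree and raises the degree in $\eta^+$. Hence $d^2=d'^2=\{d,d'\}=0$. Write $V=\sum_{k=0}^3V_k$, where $V_k$ has degree $k$ in each of the two sets of ghosts. Then \eqref{QV} becomes
\be\label{chain}
dV_{k+1}=-d'V_k .
\ee
For $k=0$ this equation is solvable if and only if
\be\label{onshell}
l_iV_0\in I\qquad\text{for every gauge leg } i .
\ee
The higher equations are never obstructed. Indeed, for $k\ge1$ we have $dd'V_k=-d'dV_k=d'^2V_{k-1}=0$, and (A) supplies $V_{k+1}$. The process stops because there are at most three ghosts $\eta_i^+$.

If $V$ is exact, then $V_0\in I$. Conversely, let $V_0\in I$. Then $V_0=d\Omega_0$, and subtracting $(d+d')\Omega_0$ makes $V_0=0$. Now $dV_1=0$, so $V_1=d\Omega_1$ by (A), and we continue until $V=0$. All these steps preserve \eqref{sector}. They can be made Lorentz invariant because finite-dimensional Lorentz representations are completely reducible. Together with (B), this shows that \emph{vertices are in one-to-one correspondence with Lorentz invariant polynomial functions $V_0$ on $\cX$ that have degrees $(m_i,n_i)$ in $(c_i,\bar c_i)$ and obey \eqref{onshell}.}

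\medskip
The third step is to solve \eqref{onshell}. By (B) it suffices to do so at generic momenta. There we use the variables \eqref{uv} on each leg, with the spinors chosen as in \eqref{branches}. Modulo $u_i\bar u_i$, the kernel of $l_i=\partial_{v_i}\partial_{\bar v_i}$ is spanned by the monomials \eqref{w}.

For a helicity configuration $h=(h_1,h_2,h_3)$, $h_i=\pm s_i$, put
\be
H=h_1+h_2+h_3,\qquad w_h=w_1w_2w_3,
\ee
where $w_i=w_i^\pm$ according to the sign of $h_i$, and $w_i=1$ for a scalar. On each branch $V_0$ is a combination of the $w_h$. By Lorentz invariance the coefficients on $\Pi_-$ depend only on $\tau$. The rescaling $\lambda_i\to z\lambda_i$, $\bar\lambda\to z^{-1}\bar\lambda$ fixes the momenta, multiplies $\tau$ by $z^2$ and multiplies $w_h$ by $z^{2H}$. Taking $z=-1$ shows that there are no vertices unless $s_1+s_2+s_3$ is an integer, which we assume from now on. The same argument applies on $\Pi_+$, and we obtain
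\be\label{ampl}
V_0\big|_{\Pi_-}=\sum_hg_h^-\,\tau^{-H}w_h,\qquad V_0\big|_{\Pi_+}=\sum_hg_h^+\,\bar\tau^{H}w_h
\ee
with constants $g^\pm_h$. The coefficients are the familiar three-point amplitudes \cite{BC}, since
\be
\tau^{-H}=\langle\lambda_1\lambda_2\rangle^{h_3-h_1-h_2}\langle\lambda_2\lambda_3\rangle^{h_1-h_2-h_3}\langle\lambda_3\lambda_1\rangle^{h_2-h_3-h_1}.
\ee
Each term in \eqref{ampl} is supported on a single component of $\cX$. On that component $\bar u_i=0$ for $h_i>0$ and $u_i=0$ for $h_i<0$.

\medskip
The fourth step is to decide when \eqref{ampl} is the restriction of a polynomial. For any $g_h^\pm$ it is a regular function on the generic stratum. By (C) we only have to examine the generic points of the second and third strata in \eqref{strata}. Near such a point, each equation $l_i^+=0$ with $p_i\ne0$ can be solved for one component of $c_i$ or $\bar c_i$, and the sign of $h_i$ is fixed. We shall see that the remaining equations make $\cX$ locally the product of a smooth variety and the curve $t\bar t=0$. A function on such a product is regular if and only if it is regular on both sheets and its two values at $t=\bar t=0$ coincide.

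Near a collinear point write $p_1=\lambda\bar\lambda$. The general solution of $p_1\cdot p_2=0$ is
\be
p_2=z\lambda\bar\lambda+t\,\chi\bar\lambda+\bar t\,\lambda\bar\chi,
\ee
and $p_2^2=0$ becomes $t\bar t=0$. The sheet $\bar t=0$ lies in $\Pi_-$ and has $\tau=-t$. The sheet $t=0$ lies in $\Pi_+$ and has $\bar\tau=-\bar t$. The factor $w_h$ is regular and non-zero. For $H\ne0$, regularity is therefore equivalent to
\be\label{coll}
g_h^-=0\ \text{ if } H>0,\qquad g_h^+=0\ \text{ if } H<0 .
\ee
The case $H=0$ will be settled by the next condition.

Now let leg 3 be a gauge leg, and consider a point with $p_3=0$. Write $p_1=\lambda\bar\lambda$. At a generic such point $e=\langle c_3\lambda\rangle$ and $\bar e=[\bar c_3\bar\lambda]$ are non-zero. The general solution of the linear equations $p_1\cdot p_3=0$, $l_3^+=0$ is
\be
p_3=t\,c_3\bar\lambda+\bar t\,\lambda\bar c_3,
\ee
and $p_3^2=0$ again becomes $t\bar t=0$. The sheet $\bar t=0$ lies in $\Pi_-$ and has $\lambda_3=tc_3$. Thus $u_3=0$, $v_3=1/t$, $\bar u_3=\bar e$ and $\tau=te$, and the helicity on this sheet is $h_3=-s_3$. Likewise, the sheet $t=0$ lies in $\Pi_+$ and has $h_3=+s_3$.

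Let $h$ and $h'$ be the configurations on these two sheets. They differ only in the third helicity, and $H'=H+m_3+n_3$. From \eqref{ampl},
\be\label{soft}
\begin{aligned}
V_0\big|_{\bar t=0}&=g_h^-\;t^{-H-m_3}\,e^{-H}\,\bar e^{\,n_3}\,w_1w_2,\\
V_0\big|_{t=0}&=g_{h'}^+\;\bar t^{\,H'-n_3}\,e^{m_3}\,\bar e^{\,H'}\,w_1w_2 .
\end{aligned}
\ee
The exponents of $t$ and $\bar t$ are opposite. If they are non-zero, the function is regular exactly when the constant in front of the negative power vanishes. If they are zero, then $H=-m_3$, $H'=n_3$, and the two values must be matched. At $t=\bar t=0$ the spinors of leg 2 are $(-\lambda,\bar\lambda)$ on the first sheet and $(\lambda,-\bar\lambda)$ on the second. The two factors $w_2$ thus differ by $(-1)^{2s_2}$, and the matching condition is $g_{h'}^+=(-1)^{2s_2}g_h^-$. The other legs are obtained by cyclic permutation.

A configuration with $H=0$ contains a leg of negative helicity and a leg of positive helicity. By \eqref{soft} the first forces $g_h^-=0$ and the second forces $g_h^+=0$. This completes the list of conditions. When they hold, (C) gives a polynomial extension of \eqref{ampl}. Its Lorentz invariant part of degrees $(m_i,n_i)$ has the same restriction to $\cX$ and defines a vertex.

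\medskip
To state the result, denote by $g_h$ the constant that survives in \eqref{coll}. Put $k_i=n_i$ if $h_i>0$, and $k_i=m_i$ if $h_i<0$. We call a configuration $h$ \emph{admissible} if
\be\label{adm}
H\ne0\qquad\text{and}\qquad|H|\ge k_i\quad\text{for every leg with } h_iH>0 .
\ee
If $|H|=k_i$ for such a leg, we call $h$ \emph{linked} to the configuration $h'$ obtained by reversing $h_i$. This relation is symmetric, and it divides the configurations into connected classes. We have proved the following.

\emph{A local Lorentz covariant cubic vertex is uniquely determined by its amplitudes $g_h$. A set of constants $g_h$ comes from a vertex if and only if $g_h=0$ for all non-admissible $h$, and}
\be\label{link}
g_{h'}=(-1)^{2s_{i-1}}g_h\qquad(s_0\equiv s_3)
\ee
\emph{whenever $h$ and $h'$ are linked through leg $i$.}

A closed chain of links reverses each helicity an even number of times, so the signs in \eqref{link} are always consistent. Hence \emph{there is exactly one independent vertex for each class that consists entirely of admissible configurations.} By \eqref{w} and \eqref{ampl}, the number of derivatives in its part $V_0$ is
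\be
|H|+\tfrac12\sum_i\mathrm{sign}(h_i)\,(m_i-n_i).
\ee
The terms with auxiliary fields and the deformation of the gauge transformations follow from \eqref{chain} in at most three steps.

\section{Vertices for particular Lorentz types}

We first compare with the known case $m_i=n_i=s_i$, $1\le s_1\le s_2\le s_3$. Up to overall sign and permutations of equal spins, \eqref{adm} leaves only $(s_1,s_2,s_3)$ and $(-s_1,s_2,s_3)$. The two configurations of the first kind have no links. Those of the second kind form two isolated configurations if $s_1<s_2$, two linked pairs if $s_1=s_2<s_3$, and one closed chain of six if $s_1=s_2=s_3$. So there are four vertices, except for equal spins, where there are three. This agrees with \cite{CJM}, including the absence of the parity-odd minimal vertex for equal spins.

Next take all gauge fields of type $(2s_i-1,1)$. Then $k_i=1$ for positive helicities, and every configuration with $H\ge2$ is admissible and has no links. Hence \emph{with this single choice of fields, each amplitude with $H\ge2$ is produced by a local off-shell vertex that has no other amplitudes.} The mirror choice covers $H\le-2$.

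For example, for spins $(s,2,s)$ with $s\ge\frac32$ consider
\be
V_0=\big(c_1^\alpha p_{1\,\alpha}{}^{\da}p_{2\,\beta\da}c_2^\beta\big)\,\big(c_1^\gamma p_{3\,\gamma\dg}\bar c_3^\dg\big)\,[\bar c_1\bar c_2]\,\langle c_1c_3\rangle^{2s-3}\langle c_2c_3\rangle^2 .
\ee
The first factor vanishes on $\Pi_-$ and equals $\bar\tau u_1u_2$ on $\Pi_+$, where the second equals $u_1\bar u_3$. So $V_0$ is supported on the component $\bar u_1=\bar u_2=u_3=0$ of $\Pi_+$. There $[\bar c_1\bar c_2]=\bar\tau\bar v_1\bar v_2$ and $\langle c_ic_3\rangle=u_iv_3$, which gives $V_0=\bar\tau^2w_1^+w_2^+w_3^-$. This is the minimal gravitational amplitude $(s,2,-s)$, realized with three derivatives for every spin. Fronsdal fields have no such vertex for $s>2$.

The amplitudes with $|H|=1$ can be reached as well. Given such an $h$, assign the type $(2s_i-1,1)$ to the legs with $h_i>0$ and the type $(1,2s_i-1)$ to those with $h_i<0$. Then all $k_i=1$, so $h$ is admissible. A link through a spin-1 leg leads again to a configuration with $|H|=1$ and all $k_i=1$. A link through a leg with $s_j>1$ leads to a configuration with $|H|=k_j=2s_j-1\ge2$ and $k_i=1$ on the other gauge legs. That configuration is admissible and has no further links. So the whole class of $h$ is admissible. We conclude that \emph{every three-point amplitude with $H\ne0$ and all $s_i\ne\frac12$ occurs in a local Lorentz covariant gauge invariant cubic vertex for a suitable choice of types.}

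Finally, consider any $f$ fields of spin $s>2$ with arbitrary types $(m_a,n_a)$, together with a spin-2 gauge field of any type. Let $G^\pm_{ab}$ be the amplitude in which field $a$ has helicity $+s$, field $b$ has helicity $-s$, and the graviton has helicity $\pm2$. Here $H=\pm2$. By \eqref{adm}, $G^+_{ab}\ne0$ requires $n_a\le2$, and $G^-_{ab}\ne0$ requires $m_b\le2$. These are the same bounds that allow $\bar W\ne0$ and $W\ne0$ in \eqref{nec}, now found by an independent argument. No field with $m+n>4$ satisfies both, so
\be
\mathrm{rank}\,G^++\mathrm{rank}\,G^-\le f .
\ee
The equivalence principle \cite{Weinberg} requires both matrices to be non-zero multiples of the unit matrix. Thus \emph{the obstruction \cite{AD,Porrati} to the universal gravitational coupling of spins $s>2$ persists for every choice and every mixture of types.}

\section{Summary}

We have extended the spin-tensor BRST formulation of \cite{BFIK} from the type $(s,s)$ in Minkowski and AdS spaces to all types $(m,n)$ with $m,n\ge1$, for integer and half-integer spin. The charge \eqref{Q}, \eqref{L} is nilpotent precisely on the backgrounds \eqref{table}. In flat space we have also solved the BRST equation for cubic vertices of any three types. The solution \eqref{adm}, \eqref{link} shows that an amplitude with $H\neq0$ can fail to come from a local covariant vertex only through its behaviour when the momentum of a gauge field vanishes. This behaviour depends on the Lorentz type, and a suitable choice of types removes the obstruction for any given amplitude with $H\ne0$.

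The scope of these results is limited in several ways. For $m\ne n$ the action is holomorphic in a complex field, as in other chiral formulations, and we have not imposed Lorentzian reality conditions. Backgrounds with $W=0\ne\bar W$ require Euclidean or split signature, or a complex metric. The necessity of \eqref{table} is proved for non-derivative modifications of $L$, not for arbitrary changes of the action. The classification of vertices does not include spin $\frac12$ and says nothing about consistency at quartic order. The quartic order and the extension of the vertices to $AdS_4$ remain open problems.

\begin{thebibliography}{99}

\bibitem{Fronsdal} C.~Fronsdal, Phys. Rev. D {\bf 18} (1978) 3624; Phys. Rev. D {\bf 20} (1979) 848.

\bibitem{reviews} X.~Bekaert, N.~Boulanger, P.~Sundell, Rev. Mod. Phys. {\bf 84} (2012) 987, arXiv:1007.0435; D.~Ponomarev, \emph{Basic introduction to higher-spin theories}, arXiv:2206.15385.

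\bibitem{BK} I.L.~Buchbinder, K.~Koutrolikos, \emph{BRST analysis of the supersymmetric higher spin field models}, JHEP {\bf 12} (2015) 106, arXiv:1510.06569.

\bibitem{BFIK} I.L.~Buchbinder, S.A.~Fedoruk, A.P.~Isaev, V.A.~Krykhtin, \emph{On BRST Lagrangian formulation of massless higher spin fields}, arXiv:2412.08298.

\bibitem{BFK} I.L.~Buchbinder, S.A.~Fedoruk, V.A.~Krykhtin, \emph{On BRST Lagrangian description of partially massless bosonic fields}, arXiv:2602.23091.

\bibitem{BFIK2} I.L.~Buchbinder, S.A.~Fedoruk, A.P.~Isaev, V.A.~Krykhtin, \emph{On the BRST formulation of fermionic higher spin fields in four dimensions}, arXiv:2612.39383.

\bibitem{MetsaevAdS} R.R.~Metsaev, \emph{BRST-BV approach to fields in Poincar\'e patch of AdS}, arXiv:2607.02495.

\bibitem{BKS} I.L.~Buchbinder, V.A.~Krykhtin, T.V.~Snegirev, \emph{Cubic interactions of d4 irreducible massless higher spin fields within BRST approach}, arXiv:2208.04409.

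\bibitem{AD} C.~Aragone, S.~Deser, \emph{Consistency problems of hypergravity}, Phys. Lett. B {\bf 86} (1979) 161.

\bibitem{CJM} E.~Conde, E.~Joung, K.~Mkrtchyan, \emph{Spinor-helicity three-point amplitudes from local cubic interactions}, JHEP {\bf 08} (2016) 040, arXiv:1605.07402.

\bibitem{BBL} A.K.H.~Bengtsson, I.~Bengtsson, N.~Linden, \emph{Interacting higher-spin gauge fields on the light front}, Class. Quant. Grav. {\bf 4} (1987) 1333.

\bibitem{BC} P.~Benincasa, F.~Cachazo, \emph{Consistency conditions on the S-matrix of massless particles}, arXiv:0705.4305.

\bibitem{Serrani} M.~Serrani, \emph{Light-front approach to 4d massless higher-spin interactions}, arXiv:2607.28183.

\bibitem{Penrose} R.~Penrose, \emph{Zero rest-mass fields including gravitation: asymptotic behaviour}, Proc. Roy. Soc. Lond. A {\bf 284} (1965) 159.

\bibitem{BHKP} E.I.~Buchbinder, D.~Hutchings, S.M.~Kuzenko, M.~Ponds, \emph{AdS superprojectors}, arXiv:2101.05524.

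\bibitem{KST} K.~Krasnov, E.~Skvortsov, T.~Tran, \emph{Actions for self-dual higher spin gravities}, JHEP {\bf 08} (2021) 076, arXiv:2105.12782.

\bibitem{SSSV} A.~Sharapov, E.~Skvortsov, A.~Sukhanov, R.~Van Dongen, \emph{Minimal model of chiral higher spin gravity}, arXiv:2205.07794.

\bibitem{Guarini} R.~Guarini, \emph{On amplitudes in chiral higher spin gravity}, arXiv:2603.06044.

\bibitem{CD} S.M.~Christensen, M.J.~Duff, \emph{New gravitational index theorems and supertheorems}, Nucl. Phys. B {\bf 154} (1979) 301.

\bibitem{SW} U.~Semmelmann, G.~Weingart, \emph{The standard Laplace operator}, Manuscripta Math. {\bf 158} (2019) 273.

\bibitem{BFPT} I.L.~Buchbinder, A.~Fotopoulos, A.C.~Petkou, M.~Tsulaia, \emph{Constructing the cubic interaction vertex of higher spin gauge fields}, Phys. Rev. D {\bf 74} (2006) 105018, hep-th/0609082.

\bibitem{Metsaev} R.R.~Metsaev, \emph{BRST-BV approach to cubic interaction vertices for massive and massless higher-spin fields}, Phys. Lett. B {\bf 720} (2013) 237, arXiv:1205.3131.

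\bibitem{Eisenbud} D.~Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Springer, 1995.

\bibitem{BBH} G.~Barnich, F.~Brandt, M.~Henneaux, \emph{Local BRST cohomology in gauge theories}, Phys. Rept. {\bf 338} (2000) 439, hep-th/0002245.

\bibitem{Weinberg} S.~Weinberg, Phys. Rev. {\bf 135} (1964) B1049.

\bibitem{Porrati} M.~Porrati, \emph{Universal limits on massless high-spin particles}, Phys. Rev. D {\bf 78} (2008) 065016, arXiv:0804.4672.

\end{thebibliography}
\end{document}
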